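\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Mfd}{\mathrm{Mfd}}
\newcommand{\Sep}{\mathrm{SepStk}}
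\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cc}{\mathrm{Cc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\q}{/\!\!/}
\newcommand{\qen}{\hfill$\triangleleft$}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{The $\R$-Local Homotopy Theory of Smooth Stacks\\ and the Global Oka Principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The smooth singular complex identifies the $\R$-local homotopy theory of smooth spaces with the homotopy theory of spaces. On manifolds, the $\R$-localisation of a sheaf is given by the concordance construction. We determine how far these statements extend. In any $\infty$-topos with a smooth real line, we prove that concordance satisfies descent along a covering, for all coefficients over the base, if and only if the covering is numerable. We deduce an Oka principle for orbifolds and all other proper Lie groupoids: the singular complex of the mapping stack into an arbitrary smooth $\infty$-stack is the mapping space of the global homotopy types. We characterise the sources for which a principle of this kind holds, show that every isotropy group has to be taken into account, and show that no such principle holds for all differentiable stacks.
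\end{abstract}

\tableofcontents

\section{Introduction and overview}

Sheaves of spaces on cartesian spaces form an $\infty$-topos $\bH$ of \emph{smooth spaces}, which contains manifolds, orbifolds and moduli stacks of bundles. Each $F\in\bH$ has a smooth singular complex $S_eF=|F(\Delta_e^\bullet)|$, where $\Delta_e^n\cong\R^n$ is the extended simplex. Bunk~\cite{Bun} proved that inverting the projections $c\times\R\to c$ is the same as inverting the $S_e$-equivalences, and that the result is the homotopy theory of spaces. He also showed that on cartesian spaces the localisation is computed by the concordance construction
\[
\Cc F(X)=|F(X\times\Delta_e^\bullet)|\,.
\]

It is a deeper fact, due to Berwick-Evans, Boavida de Brito and Pavlov~\cite{BBP}, that $\Cc$ preserves sheaves on manifolds. Equivalently, the map
\begin{equation}\label{eq:oka}
S_e(F^X)\longrightarrow\Map(S_eX,S_eF)
\end{equation}
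is an equivalence for every manifold $X$ and every $F\in\bH$. This is known as the \emph{smooth Oka principle}. Clough~\cite{Clo} extended it to paracompact Hausdorff manifolds modelled on Hilbert, nuclear Fr\'echet or nuclear Silva spaces. Pavlov extended it to algebraic coefficients~\cite{Pav2} and proved a version for stacks on topological spaces~\cite{Pav1}.

Less is known when $X$ has isotropy. Sati and Schreiber~\cite{SS} obtained an orbifold version for discrete groups acting with resolvable singularities, when the target classifies bundles whose structure group has truncated homotopy type. Clough, Cnossen and Linskens~\cite{CCL} showed that $\R$-invariant sheaves on \emph{separated stacks}, i.e.\ on the stacks of proper Lie groupoids, are the global spaces of Gepner and Henriques~\cite{GH}. To our knowledge it has not been shown that $\Cc$ preserves sheaves on this site, and there has been no formula for $S_e(F^X)$ for a general orbifold $X$ and a general target $F$.

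Let $\sF$ be a non-empty class of compact Lie groups which is closed under isomorphisms and closed subgroups. Let $\Glo_\sF$ be the $\infty$-category of the stacks $\bB G$, for $G\in\sF$, with mapping spaces $S_e(\bB H^{\bB G})$. Consider the functor
\[
\Pi_\sF\colon\bH\longrightarrow\PSh(\Glo_\sF)\,,\qquad (\Pi_\sF F)(\bB G)=S_e(F^{\bB G})\,.
\]

\begin{theorem}\label{A}
\begin{enumerate}
\item[(1)] The functor $\Pi_\sF$ exhibits $\PSh(\Glo_\sF)$ as the localisation of $\bH$ at the morphisms which it inverts.
\item[(2)] Let $X$ be a separated stack. The map
\[
S_e(F^X)\longrightarrow\Map(\Pi_\sF X,\Pi_\sF F)
\]
is an equivalence for every $F\in\bH$ if and only if all isotropy groups of $X$ belong to $\sF$.
\end{enumerate}
\end{theorem}

For $\sF=\{1\}$ we have $\Pi_\sF=S_e$. Part~(1) is then Bunk's equivalence, and part~(2) says that~\eqref{eq:oka} is an equivalence for all $F$ exactly when the separated stack $X$ is a manifold. For the class of all compact Lie groups, part~(2) computes $S_e(F^X)$ for every separated $X$, with no condition on $F$. Part~(1) is a smooth analogue of the work of Gepner and Henriques on topological stacks.

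The description of the $\R$-localisation extends as well. Let $\sC$ be either the site $\Sep$ of separated stacks or the site $\Mfd_G$ of manifolds with an action of a compact Lie group $G$, with the topology of open coverings. For a sheaf $F$ on $\sC$, let $\Pi F$ be the restriction of $\Cc F$ to the stacks $\bB H$, respectively to the orbits $G/H$. This is a global space, respectively a genuine $G$-space.

\begin{theorem}\label{B}
\begin{enumerate}
\item[(1)] For every sheaf $F$ on $\sC$, the presheaf $\Cc F$ is a sheaf, and $F\to\Cc F$ is the $\R$-localisation of $F$.
\item[(2)] There is a natural equivalence $\Cc F(X)\simeq\Map(\Pi X,\Pi F)$ for $X\in\sC$.
\item[(3)] The $\R$-local equivalences of sheaves are exactly the morphisms which $\Pi$ inverts, and $\Pi$ identifies the $\R$-invariant sheaves with global spaces, respectively $G$-spaces.
\end{enumerate}
\end{theorem}

Part~(3) recovers results of~\cite{CCL} and~\cite{Cno}; the contribution here is in parts~(1) and~(2). Proper actions of non-compact Lie groups are treated in Corollary~\ref{cor:equiv}.

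Both theorems come from two results which involve no manifold structure, dimension bound or group action. They hold in any \emph{smooth $\infty$-topos} $\sE$, that is, an $\infty$-topos into which manifolds map compatibly with products and open coverings (Definition~\ref{def:topos}). For $X,F\in\sE$, write $\Cc(X,F)=|\Map(X\times\Delta_e^\bullet,F)|$. A family of subobjects is \emph{numerable} if it has a subordinate smooth partition of unity (Definition~\ref{def:num}).

\begin{theorem}\label{C}
Let $\sU$ be a family of subobjects of an object $X\in\sE$. Consider the following conditions.
\begin{enumerate}
\item[(1)] $\sU$ is numerable.
\item[(2)] For every $F\in\sE_{/X}$, the functor $\Cc(-,F)$, formed in $\sE_{/X}$, satisfies descent along $\sU$.
\item[(3)] For every $F\in\sE$, the functor $\Cc(-,F)$ satisfies descent along every pullback of $\sU$.
\end{enumerate}
Conditions~(1) and~(2) are equivalent and imply~(3). If $\sE=\bH$ and the members of $\sU$ are open, all three are equivalent.
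\end{theorem}

The proof does not use~\cite{BBP}, and for manifolds it gives a short new proof of their theorem.

Call $O\in\sE$ an \emph{orbit} if the smooth functions on $O\times c$ are exactly those on $c$, for all $c\in\Cart$. For a set $\sO$ of orbits, let $\sO_h$ be the $\infty$-category with these objects and mapping spaces $\Cc(-,-)$, and put $\Pi_\sO F=\Cc(-,F)|_{\sO_h}$. The \emph{$\sO$-cellular} objects form the smallest class which contains $\sO$ and is closed under coproducts, double mapping cylinders and smooth homotopy equivalence.

\begin{theorem}\label{D}
The functor $\Pi_\sO\colon\sE\to\PSh(\sO_h)$ is the localisation at the morphisms which it inverts. For $X\in\sE$, the map $\Cc(X,F)\to\Map(\Pi_\sO X,\Pi_\sO F)$ is an equivalence for every $F\in\sE$ if and only if $X$ is $\sO$-cellular.
\end{theorem}

One might hope to reach all differentiable stacks by allowing more orbits than the $\bB G$. Proposition~\ref{prop:line} shows that this is impossible.

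Several ideas below have classical origins. The use of partitions of unity goes back to Dold~\cite{Dol} and Segal~\cite{Seg}, and was carried over to diffeological spaces by Kihara~\cite{Kih}. The reduction of numerable coverings to binary and disjoint ones is a smooth version of a theorem of Pavlov~\cite[Thm.~1.6]{Pav1}. Proposition~\ref{prop:path} rests on the criterion of Quillen's Theorem~B, in the form of Rezk's sharp maps~\cite{Rez}. Related statements about $S_e$ and limits are proved by means of fibration structures in~\cite{BBP,Clo}. The formal part of Theorem~\ref{D} follows Elmendorf~\cite{Elm} and Dwyer and Kan~\cite{DK}.

\paragraph{Outline.}
In Section~\ref{sec:conc} we study $S_e$ on path objects and construct colimits up to smooth homotopy. Sections~\ref{sec:desc} and~\ref{sec:orb} contain the proofs of Theorems~\ref{C} and~\ref{D}. In Section~\ref{sec:stacks} we show that separated stacks are cellular, deduce Theorems~\ref{A} and~\ref{B}, and give applications and the counterexample.

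\paragraph{Notation and conventions.}
\begin{itemize}
\item $\sS$ is the $\infty$-category of spaces. Limits and colimits are $\infty$-categorical, and index sets are small.
\item Manifolds are Hausdorff, second countable and without boundary. Sheaves on $\Mfd$ and on $\Cart$ are equivalent~\cite[App.~B]{Bun}, and both are denoted $\bH$.
\item We fix a smooth function $\lambda\colon\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.
\item In an $\infty$-topos, colimits are stable under pullback, and the union of two subobjects is their pushout over the intersection. By \emph{descent for colimits} we mean~\cite[Thm.~6.1.3.9]{Lur}: if $E_i\to B_i$ is a cartesian transformation of diagrams, then $E_i\simeq B_i\times_{\colim B}\colim E$.
\end{itemize}

\section{Concordance spaces}\label{sec:conc}

\subsection{Smooth $\infty$-topoi}

\begin{definition}\label{def:topos}
A \emph{smooth $\infty$-topos} is an $\infty$-topos $\sE$ with a functor $j\colon\Mfd\to\sE$ which preserves finite products and pullbacks along open embeddings, and sends open coverings to effective epimorphic families.
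\end{definition}

The presheaves $\Map(j(-),F)$ are then sheaves, so $j$ extends to a colimit-preserving functor $j\colon\bH\to\sE$. The extension preserves finite products, because products preserve colimits in each variable. We usually omit $j$ from the notation.

\begin{example}
The $\infty$-topoi $\bH$, $\Sh(\Sep)$ and $\Sh(\Mfd_G)$ are smooth. So are sheaves on $C^r$-manifolds, for $r\geq0$, and on supermanifolds. If $\sE$ is smooth, then so is each slice $\sE_{/X}$, by means of $X\times j(-)$.\qen
\end{example}

A subobject $A\subset K$ in $\bH$ is \emph{open} if its pullback to each manifold is an open subset.

\begin{lemma}\label{lem:open}
For $A\subset K$ open and $K'\to K$ arbitrary, $j(A\times_KK')\simeq jA\times_{jK}jK'$. In particular, $jA\to jK$ is a monomorphism.
\end{lemma}

\begin{proof}
The transformation $j(A\times_KM)\to jM$, indexed by $M\in\Mfd_{/K}$, is cartesian. Descent for colimits gives the claim when $K'$ is a manifold. Both sides preserve colimits in $K'$, which gives the general case. For the last assertion take $K'=A$.
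\end{proof}

For a morphism $f\colon X\to\R$ in $\sE$, we write $\{f<b\}$, $\{f\neq0\}$ and so on for the preimages of open subsets of $\R$. They are subobjects of $X$.

Morphisms $X\to Y$ are \emph{smoothly homotopic} if they are related by a chain of homotopies $X\times\R\to Y$, with endpoints at $0$ and $1$. We need the following properties of $S_e$, which are contained in~\cite[Cor.~2.12, Sec.~3.2]{Bun}. It preserves colimits of sheaves and finite products. On all presheaves on $\Cart$, it sends smooth homotopies to homotopies. Moreover, the map $F(*)\to S_eF$ is surjective on $\pi_0$ by construction.

For $X,F\in\sE$, let $[X,F]\in\bH$ be the sheaf $c\mapsto\Map_\sE(X\times c,F)$, so that
\[
\Cc(X,F)=S_e[X,F]\,.
\]
This construction turns colimits in $X$ and limits in $F$ into limits, and $[X\times K,F]\simeq[X,F]^K$ for $K\in\bH$. The next lemma is standard; see~\cite{MV} and~\cite[Prop.~5.1.2]{ADH}.

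\begin{lemma}\label{lem:sing}
Let $\sC\subset\sE$ be a full subcategory which contains the cartesian spaces and is closed under finite products. For a presheaf $P$ on $\sC$, the map $P\to\Cc P=|P(-\times\Delta_e^\bullet)|$ is the reflection onto the $\R$-invariant presheaves.
\end{lemma}

\begin{proof}
A smooth homotopy between maps $X\to X'$ induces one between the maps $P(X'\times-)\to P(X\times-)$ of presheaves on $\Cart$. Applying $S_e$ shows that $\Cc P$ is $\R$-invariant. A contraction of $\Delta_e^n$ makes $P\to P(-\times\Delta_e^n)$ a smooth homotopy equivalence of presheaves on $\sC$, hence an $\R$-local equivalence. The map $P\to\Cc P$ is the colimit of these maps.
\end{proof}

Let $\sE_h$ be the localisation of the $\infty$-category $\sE$ at all projections $X\times\R\to X$. In a larger universe, presheaves on $\sE_h$ are the $\R$-invariant presheaves on $\sE$, and the representable ones are the reflections of the representable presheaves on $\sE$. Lemma~\ref{lem:sing} therefore gives
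\[
\Map_{\sE_h}(X,F)\simeq\Cc(X,F)\,.
\]
Thus $\sE_h$ is locally small, each of its morphisms comes from $\sE$, and its equivalences are the smooth homotopy equivalences.

\subsection{The singular complex of a path object}

For $f\colon A\to C$ in $\bH$, form $P_f=A\times_CC^\R$ using $\ev_0$, and map it to $C$ by $\ev_1$. Rescaling paths shows that the inclusion $A\to P_f$ of the constant paths is a smooth homotopy equivalence.

\begin{proposition}\label{prop:path}
For every $D\to C$ in $\bH$, the map $S_e(P_f\times_CD)\to S_eP_f\times_{S_eC}S_eD$ is an equivalence.
\end{proposition}

\begin{proof}
Write $P=P_f$, and $P_D=P\times_CD$.

\emph{Step 1: concatenation.}
Let $\R\vee\R$ be the pushout which identifies $1$ in the first copy of $\R$ with $0$ in the second. It is a sheaf of sets, being a pushout of sheaves of sets along a monomorphism. Define $m\colon\R\to\R\vee\R$ by $\lambda(3t)$ in the first copy for $t<2/3$, and by $\lambda(3t-2)$ in the second copy for $t>1/3$. Both formulas give the wedge point on the overlap, so they glue. Precomposition with $m$ gives a morphism
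\[
\mu\colon P\times_CC^\R\simeq A\times_CC^{\R\vee\R}\longrightarrow P
\]
over $C$, where the source maps to $C$ by the endpoint of the second path. Restricted to constant second paths, $\mu$ is the map $\rho\colon P\to P$ which reparametrises by $t\mapsto\lambda(3t)$. The maps $t\mapsto(1-s)t+s\lambda(3t)$ fix $0$ and $1$. Hence $\rho$ is smoothly homotopic to the identity over $C$.

\emph{Step 2: fibres over cartesian spaces.}
Let $c\to C$ be a morphism from a cartesian space, and let $x\in c$. We claim that $i\colon P_{\{x\}}\to P_c$ is a smooth homotopy equivalence. We may assume $c=\R^n$ and $x=0$. By base change, $\mu$ gives $\mu_c\colon P_c\times_cc^\R\to P_c$, which covers $\ev_1\colon c^\R\to c$ and restricts to $\rho_c$ on constant paths. Define $\gamma\colon c\times\R\to c^\R$ by $\gamma(y,s)(t)=(1-st)y$. We obtain a homotopy
\[
H\colon P_c\times\R\xrightarrow{\ \gamma\ }P_c\times_cc^\R\xrightarrow{\ \mu_c\ }P_c\,.
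\]
We have $H_0=\rho_c$. The map $H_1$ lies over $0\in c$, so $H_1=ir$ for some $r\colon P_c\to P_{\{0\}}$. Since $\gamma(0,1)$ is a constant path, $iri=H_1i=i\rho_{\{0\}}$. As $i$ is a monomorphism, $ri=\rho_{\{0\}}$. By Step~1, both $ir$ and $ri$ are smoothly homotopic to the identity.

\emph{Step 3: descent.}
By Step~2 and the two-out-of-three property, every morphism $c'\to c$ in $\Cart_{/C}$ induces an equivalence $S_eP_{c'}\to S_eP_c$. Thus the transformation $S_eP_c\to S_ec\simeq*$ is cartesian. Its colimit over $\Cart_{/C}$ is $S_eP\to S_eC$. Descent for colimits in $\sS$ gives the claim for $D=c$. Both sides preserve colimits in $D\in\bH_{/C}$, so the claim holds for all $D$.
\end{proof}

\begin{corollary}\label{cor:prod}
The functor $S_e\colon\bH\to\sS$ preserves small products.
\end{corollary}

\begin{proof}
We show by induction on $n$ that $\theta\colon S_e\prod_kF_k\to\prod_kS_eF_k$ is $n$-connected for every family $(F_k)$. It is surjective on $\pi_0$, because each $F_k(*)\to S_eF_k$ is. This starts the induction at $n=-1$.

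For points $x,y$ of a sheaf $F$, put $P_{x,y}F=\{x\}\times_FF^\R\times_F\{y\}$. By Proposition~\ref{prop:path}, $S_eP_{x,y}F$ is the space of paths from $x$ to $y$ in $S_eF$, naturally in $(F,x,y)$. The construction $P_{x,y}$ commutes with products, and every component of $S_e\prod_kF_k$ contains a point of $\prod_kF_k$. Therefore each map which $\theta$ induces on path spaces is the comparison map of a family $(P_{x_k,y_k}F_k)$. These maps are $(n-1)$-connected by induction, so $\theta$ is $n$-connected.
\end{proof}

\subsection{Colimits up to smooth homotopy}

The \emph{double mapping cylinder} of a span $B\leftarrow A\to C$ in $\sE$ is
\[
Z=B\sqcup_{A\times\{0\}}(A\times\R)\sqcup_{A\times\{1\}}C\,.
\]

\begin{proposition}\label{prop:colim}
\begin{enumerate}
\item[(1)] The functor $\sE\to\sE_h$ preserves small coproducts, and $Z$ is the pushout of $B\leftarrow A\to C$ in $\sE_h$. In particular, $\sE_h$ is cocomplete.
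\item[(2)] For $f\colon X\to\R$ and $a<b$, the inclusions exhibit $X$ as the pushout in $\sE_h$ of
\[
\{f<b\}\longleftarrow\{a<f<b\}\longrightarrow\{f>a\}\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Ad~(1): Coproducts are preserved by Corollary~\ref{cor:prod}, since $[\coprod_kX_k,F]\simeq\prod_k[X_k,F]$. Put $B'=B\sqcup_{A\times\{0\}}(A\times\R)$, and map $A$ to it at the endpoint $1$. The collapse $B'\to B$ is a smooth homotopy equivalence under $A$, and $Z=B'\sqcup_AC$ in $\sE$. For each $F$, the map $[B',F]\to[A,F]$ is the path object of $[B,F]\to[A,F]$. Its pullback along $[C,F]\to[A,F]$ is $[Z,F]$. By Proposition~\ref{prop:path}, $Z=B'\sqcup_AC$ remains a pushout in $\sE_h$. Every span in $\sE_h$ lifts to $\sE$, so $\sE_h$ has pushouts and coproducts, and hence all small colimits~\cite[Prop.~4.4.2.6]{Lur}.

Ad~(2): By~(1), it suffices to show that the collapse map from the double mapping cylinder $Z$ of this span to $X$ is a smooth homotopy equivalence. We may assume $a=-1$ and $b=2$. First let $\sE=\bH$, $X=\R$ and $f=\mathrm{id}$. The double mapping cylinder is then the union of subsheaves
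\[
Z_0=\big((-\infty,2)\times\{0\}\big)\cup\big((-1,2)\times\R\big)\cup\big((-1,\infty)\times\{1\}\big)\subset\R^2\,,
\]
and the collapse map is the first projection. It has the section $x\mapsto(x,\lambda(x))$. The homotopy
\[
(x,t,s)\longmapsto\big(x,(1-s)t+s\lambda(x)\big)
\]
preserves $Z_0$. Indeed, over each of the open sets $x<0$, $-1<x<2$ and $x>1$, which cover $\R$, the sheaf $Z_0$ is a union of pieces which are either fixed or contained in $(-1,2)\times\R$. So $Z_0\to\R$ is a smooth homotopy equivalence over $\R$.

In general, $Z\to X$ is the pullback of $jZ_0\to j\R$ along $f$, because $j$ and pullback preserve colimits and products with $\R$. The section and the homotopy pull back.
\end{proof}

\section{Descent for concordance spaces}\label{sec:desc}

Let $\sU=(U_k)_{k\in K}$ be a family of subobjects of $X\in\sE$. For a finite non-empty subset $S\subset K$, put $U_S=\bigcap_{k\in S}U_k$. A presheaf $P$ \emph{satisfies descent along $\sU$} if $P(X)\to\lim_SP(U_S)$ is an equivalence; this is the usual \v Cech condition. Hence all the presheaves $\Cc(-,F)$ satisfy descent along $\sU$ precisely if $X\simeq\colim_SU_S$ in $\sE_h$. We call $\sU$ \emph{effective} if this holds for the pullback $\sU|_Y$ along every $Y\to X$. This is condition~(3) of Theorem~\ref{C}.

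For finite $S$, put $\Delta_e(S)=\{t\in\R^S\mid\sum_kt_k=1\}$, and let $\Delta_e(K)=\colim_{S\subset K}\Delta_e(S)\in\bH$. Its points are the finitely supported families $(t_k)$ with sum $1$, and each of its plots lies locally in some $\Delta_e(S)$. Openness of subsets and smoothness of functions can thus be checked on the $\Delta_e(S)$.

\begin{definition}\label{def:num}
The family $\sU$ is \emph{numerable} if there is a morphism $\phi\colon X\to\Delta_e(K)$ in $\sE$ with $\{\phi_k\neq0\}\subset U_k$ for all $k\in K$, where $\phi_k=t_k\circ\phi$.
\end{definition}

\subsection{Numerable families are effective}

\begin{lemma}\label{lem:eff}
\begin{enumerate}
\item[(1)] A family which has $X$ as a member is effective.
\item[(2)] If $X=\coprod_kU_k$, then $(U_k)$ is effective.
\item[(3)] For $f\colon X\to\R$ and $a<b$, the family $(\{f<b\},\{f>a\})$ is effective.
\item[(4)] If $(V_l)$ is an effective family in $X$ and each $\sU|_{V_l}$ is effective, then $\sU$ is effective.
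\end{enumerate}
\end{lemma}

\begin{proof}
All hypotheses are stable under pullback, so it suffices to check descent on $X$ itself.

Ad~(1): Let $U_k=X$. Then $U_S=U_{S\cup\{k\}}$. The map $S\mapsto S\cup\{k\}$ is left adjoint to the inclusion of the sets containing $k$, and $\{k\}$ is the least of these. So the limit is $P(X)$ for any presheaf $P$.

Parts~(2) and~(3) follow from Proposition~\ref{prop:colim}.

Ad~(4): For $P=\Cc(-,F)$ we have
\[
P(X)\simeq\lim_TP(V_T)\simeq\lim_T\lim_SP(V_T\cap U_S)\simeq\lim_SP(U_S)\,,
\]
because the families $(V_l)$, $\sU|_{V_T}$ and $(V_l)|_{U_S}$ are effective.
\end{proof}

\begin{proposition}\label{prop:num}
Every numerable family is effective.
\end{proposition}

\begin{proof}
Choose $\phi\colon X\to\Delta=\Delta_e(K)$ as in Definition~\ref{def:num}. Call an open subset $A\subset\Delta$ \emph{good} if the restriction of $\sU$ to $\phi^{-1}A$ is effective. We must show that $\Delta$ is good. Open subsets of good sets are good. Lemmas~\ref{lem:open} and~\ref{lem:eff} give three further rules:
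\begin{enumerate}
\item[(a)] Each $\{t_k\neq0\}$ is good.
\item[(b)] A disjoint union of good open sets is good.
\item[(c)] If $g\colon A\to\R$ is smooth, $a<b$, and $\{g<b\}$ and $\{g>a\}$ are good, then $A$ is good.
\end{enumerate}
These imply a fourth:
\begin{enumerate}
\item[(d)] If $g_1,\dots,g_r\geq0$ are smooth functions on $A$ without a common zero, and each $\{g_m>0\}$ is good, then $A$ is good.
\end{enumerate}
To see this, put $g=g_r/\sum_mg_m$. The set $\{g>0\}$ is good by assumption, and $\{g<1\}$ is good by induction on $r$. Now apply~(c).

Consider the smooth functions
\[
p_k=\frac{t_k^2}{\sum_lt_l^2}\,,\qquad h=\frac1{\sum_kp_k^2}
\]
on $\Delta$. We claim that $A_n=\{h<n\}$ is good for every integer $n\geq1$. Choose $2n+1$ distinct numbers $a_m\in[\frac1{2n},\frac1n]$, and put
\[
g_m=\prod_{k\in K}(1-p_k/a_m)^2\,.
\]
On each $\Delta_e(S)$ this is a finite product, so $g_m$ is smooth. Since $\sum_kp_k=1$, at most $2n$ of the $p_k$ are at least $\frac1{2n}$ at any point. Hence the $g_m$ have no common zero.

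On $A_n$ we have $\max_kp_k\geq\sum_kp_k^2>\frac1n$. On $A_n\cap\{g_m>0\}$, the finite set $\{k\mid p_k>a_m\}$ is therefore non-empty, and it is locally constant because no $p_k$ equals $a_m$. So $A_n\cap\{g_m>0\}$ is a disjoint union of open sets, each contained in some $\{t_k\neq0\}$. It is good by~(a) and~(b), and $A_n$ is good by~(d).

Finally, each of $\{\sin h<\frac12\}$ and $\{\sin h>-\frac12\}$ is a disjoint union of open sets on which $h$ is bounded. Both are good by~(b), and $\Delta$ is good by~(c).
\end{proof}

\subsection{The converse}

Put $\Delta=\Delta_e(K)$. Let $N\subset X\times\Delta$ be the largest subobject with $N\cap\{t_k\neq0\}\subset U_k\times\Delta$ for all $k$. It exists because intersections of subobjects distribute over unions. By considering images, we see that a morphism $(u,\psi)\colon Y\to X\times\Delta$ factors through $N$ if and only if
\begin{equation}\label{eq:N}
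\{\psi_k\neq0\}\subset u^{-1}U_k\qquad\text{for all }k\in K\,.
\end{equation}
In particular, $\sU$ is numerable if and only if $N\to X$ has a section. The object $N$ plays the role of Segal's classifying space of a covering~\cite{Seg}. We write $N_Y=N\times_XY$.

\begin{lemma}\label{lem:section}
Let $Y\to X$ be such that $Y\simeq\colim_S(U_S\times_XY)$ in $\sE_h$. Then $N_Y\to Y$ has a section up to smooth homotopy.
\end{lemma}

\begin{proof}
Suppose that $W\to X$ factors through $U_k$. The vertex $e_k\in\Delta$ then gives a section of $N_W\to W$. The homotopy $(t,s)\mapsto(1-s)t+se_k$ multiplies each coordinate $t_l$, for $l\neq k$, by $1-s$, so it preserves $N_W$ by~\eqref{eq:N}. Hence $N_W\to W$ is a smooth homotopy equivalence.

Apply this to $W_S=U_S\times_XY$. It follows that the composite $\colim_SN_{W_S}\to N_Y\to Y$ is an equivalence in $\sE_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
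Proposition~\ref{prop:num}, applied in $\sE$ and in $\sE_{/X}$, shows that~(1) implies~(3) and~(2). If~(2) holds, apply Lemma~\ref{lem:section} in $\sE_{/X}$ to the final object. This gives a morphism $X\to N$ over $X$, so~(1) holds.

Now let $\sE=\bH$, let the $U_k$ be open, and assume~(3). We construct $Y\to X$ whose points cannot be moved by homotopies of the identity. Let $X_0$ be the $0$-truncation of $X$, and regard the set $D=X_0(*)$ as a constant subsheaf of $X_0$. Let $\bS$ be the constant sheaf on the pointed \emph{homotopy type} of the circle. Put
\[
Y_0=X_0\sqcup_D(D\times\bS)\,,\qquad Y=X\times_{X_0}Y_0\,,
\]
where $Y_0\to X_0$ collapses the circles. The projection $Y\to X$ has an evident section $i$. For $x\in D$, let $\sigma_x\colon\bS\to Y_0$ be the circle attached at $x$.

We claim that every morphism which is smoothly homotopic to $\sigma_x$ lies over $x\in X_0$. The sheaf $Y_0$ is the sheafification of the presheaf $Q$ whose value on $c$ is the set $X_0(c)$ with a circle attached at each constant plot. The loops of degree one in the circle at $x$ form a coproduct summand of the presheaf of free loops in $Q$. Sheafification preserves finite limits and coproducts. So $\sigma_x$ lies in a summand of $Y_0^{\bS}$ which maps to the point $x\in X_0$. A morphism $\R\to Y_0^\bS$ stays in one summand, which proves the claim.

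By Lemma~\ref{lem:section}, there is a morphism $(g,\psi)\colon Y\to N_Y\subset Y\times\Delta$ with $g$ smoothly homotopic to the identity. Put $\phi=\psi\circ i$. Let $x$ be a point of $X$, with image $\bar x\in D$. The circle $\sigma_{\bar x}$ lifts to a morphism $\bS\to Y$ based at $i(x)$. By the claim, $g(i(x))$ lies over $\bar x$. If $\phi_k(x)\neq0$, then $g(i(x))$ lies over $U_k$ by~\eqref{eq:N}. Subobjects of $X$ are pulled back from $X_0$, so $x$ lies in $U_k$. Thus every point of $\{\phi_k\neq0\}$ lies in $U_k$. Both subobjects are open, and so $\{\phi_k\neq0\}\subset U_k$.
\end{proof}

\section{Orbits and cellular objects}\label{sec:orb}

\begin{definition}
An object $O\in\sE$ is an \emph{orbit} if the map $\R\to[O,\R]$ in $\bH$ is an equivalence.
\end{definition}

\begin{example}
For any Lie group $G$, the stack $\bB G$ is an orbit in $\bH$. For compact $G$ it is also an orbit in $\Sh(\Sep)$. Homogeneous spaces $G/H$ give orbits in $\bH_{/\bB G}$ and $\Sh(\Mfd_G)$. In each case, this says that the invariant smooth functions on $G/H\times c$ are the smooth functions on $c$.\qen
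\end{example}

\begin{proposition}\label{prop:atomic}
If $O$ is an orbit, then $\Cc(O,-)\colon\sE_h\to\sS$ preserves small colimits.
\end{proposition}

\begin{proof}
By~\cite[Prop.~4.4.2.7]{Lur}, it suffices to treat coproducts and pushouts.

A morphism $O\times c\to\coprod_kX_k$ gives a decomposition $O\times c=\coprod_kY_k$. The indicator function of $Y_k$ is idempotent and comes from $c$, so it is the constant $0$ or the constant $1$. In the first case $Y_k$ is empty, and in the second case all other $Y_l$ are empty. The object $O\times c$ is not empty, because it carries more than one function. Hence exactly one $Y_k$ is non-empty. This shows that $[O,\coprod_kX_k]\simeq\coprod_k[O,X_k]$, and $S_e$ preserves coproducts.

Let $Z$ be the double mapping cylinder of $B\leftarrow A\to C$. Let $t\colon Z\to\R$ be $0$ on $B$, the projection on $A\times\R$, and $1$ on $C$. Then
\begin{gather*}
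Z_-=\{t<1\}=B\sqcup_A\big(A\times(-\infty,1)\big)\,,\qquad Z_+=\{t>0\}=\big(A\times(0,\infty)\big)\sqcup_AC\,,
\end{gather*}
and $Z_-\cap Z_+=A\times(0,1)$. Collapsing the intervals identifies the span $Z_-\leftarrow Z_-\cap Z_+\to Z_+$ with the given one in $\sE_h$. By Proposition~\ref{prop:colim}(2), every pushout square in $\sE_h$ is thus equivalent to the square of such a covering $Z=Z_-\cup Z_+$.

For a morphism $u\colon O\times c\to Z$, the function $t\circ u$ comes from $c$. Locally on $c$, the morphism $u$ therefore factors through $Z_-$ or $Z_+$. So $[O,Z]$ is the union of the subobjects $[O,Z_\pm]$, whose intersection is $[O,Z_-\cap Z_+]$. These four sheaves form a pushout square in $\bH$, which $S_e$ preserves.
\end{proof}

Let $\sO$ be a set of orbits, and let $\sO_h\subset\sE_h$ be the full subcategory which they span. By Proposition~\ref{prop:colim}(1), the $\sO$-cellular objects form the closure of $\sO_h$ under small colimits in $\sE_h$.

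\begin{proof}[Proof of Theorem~\ref{D}]
Since $\sE_h$ is cocomplete and locally small, the restricted Yoneda functor $\Pi_\sO\colon\sE_h\to\PSh(\sO_h)$ has a left adjoint $L$, which extends the inclusion of $\sO_h$. By Proposition~\ref{prop:atomic}, $\Pi_\sO$ preserves colimits. The unit $1\to\Pi_\sO L$ is an equivalence on representables, and hence on all presheaves. So $L$ is fully faithful, and its essential image consists of the $\sO$-cellular objects.

A functor with a fully faithful adjoint is the localisation at the morphisms which it inverts. The functor $\sE\to\sE_h$ is a localisation as well, and every morphism of $\sE_h$ lifts to $\sE$. This proves the first claim.

By adjunction, the map in the second claim is the map $\Cc(X,F)\to\Cc(L\Pi_\sO X,F)$ induced by the counit. By the Yoneda Lemma, it is an equivalence for all $F$ if and only if the counit at $X$ is an equivalence. This happens if and only if $X$ lies in the essential image of $L$.
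\end{proof}

Proposition~\ref{prop:num} provides a local criterion for cellularity.

\begin{corollary}\label{cor:local}
If $X$ has a numerable family $\sU$ such that every $U_S$ is $\sO$-cellular, then $X$ is $\sO$-cellular.\qed
\end{corollary}

\section{Separated stacks and proper actions}\label{sec:stacks}

We use the following geometric facts.
\begin{itemize}
\item In a proper $G$-manifold, each point lies in an open \emph{tube} $G\times_HV$, where $H$ is its compact stabiliser and $V$ is a representation of $H$. Invariant open coverings have invariant smooth partitions of unity~\cite{Pal,DuK}.
\item In a separated stack, each point lies in an open substack $V\q G$, where $G$ is its compact isotropy group and $V$ is a representation of $G$. See~\cite{Wei,Zun,CS}, and~\cite[Sec.~2.1]{CCL} for this formulation.
\end{itemize}
The orbit space of a separated stack is locally compact, Hausdorff and second countable. Invariant bump functions on the charts $V\q G$ therefore give smooth partitions of unity subordinate to any open covering.

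In the $\infty$-topoi $\bH$, $\bH_{/\bB G}$, $\Sh(\Sep)$ and $\Sh(\Mfd_G)$, the object $\Delta_e(K)$ is $0$-truncated. A locally finite partition of unity gives local morphisms to the $\Delta_e(S)$, and these glue. Consequently, all the open coverings above are numerable in the sense of Definition~\ref{def:num}.

\subsection{Cellularity}

Call a class $\sK$ of proper $G$-manifolds \emph{saturated} if it has two properties. First, it is closed under equivariant smooth homotopy equivalence. Second, it contains $M$ whenever $M$ has an invariant open covering $\sU$ with all $U_S$ in $\sK$. The empty covering shows that $\emptyset\in\sK$.

\begin{lemma}\label{lem:sat}
A saturated class which contains $G/H$ for all compact $H\subset G$ contains all proper $G$-manifolds.
\end{lemma}

\begin{proof}
For a compact subgroup $H$, the $H$-manifolds $N$ with $G\times_HN\in\sK$ form a saturated class, which contains all orbits of $H$. Every invariant open subset of a tube $G\times_HV$ has the form $G\times_HN$. Covering by tubes thus reduces the lemma to compact $G$.

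For compact $G$, we use induction on the dimension and the number of components of $G$. By the previous paragraph and the inductive hypothesis, $\sK$ contains every $G$-manifold without fixed points. Covering by tubes once more, it remains to treat an invariant open subset $U$ of a representation $V=V^G\oplus V'$.

The open subset $U^G\subset V^G$ has a covering by convex open sets. Their finite intersections are empty or equivariantly contractible, so $U^G\in\sK$. The invariant open set
\[
T=\{(v,w)\in V^G\oplus V'\mid(v,sw)\in U\text{ for all }s\in[0,1]\}
\]
deformation retracts onto $U^G$ by $(v,\lambda(s)w)$, so $T\in\sK$. Now $U=T\cup(U\setminus V^G)$, and neither $U\setminus V^G$ nor $T\setminus V^G$ has a fixed point. Hence $U\in\sK$.
\end{proof}

\begin{proposition}\label{prop:cell}
\begin{enumerate}
\item[(1)] Every proper $G$-manifold is cellular with respect to the orbits $G/H$, for $H$ compact. This holds in $\bH_{/\bB G}$, and for compact $G$ also in $\Sh(\Mfd_G)$.
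\item[(2)] Every separated stack with isotropy groups in $\sF$ is cellular with respect to the stacks $\bB G$, for $G\in\sF$. This holds in $\bH$ and in $\Sh(\Sep)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Ad~(1): By Corollary~\ref{cor:local}, the proper $G$-manifolds which are cellular form a saturated class. Apply Lemma~\ref{lem:sat}.

Ad~(2): Let $G\in\sF$. The $G$-manifolds $M$ for which $M\q G$ is cellular again form a saturated class. It contains the orbits, since $(G/H)\q G\simeq\bB H$ and $H\in\sF$. So it contains all $G$-manifolds. Cover the stack by charts $V\q G$ with $G\in\sF$. The finite intersections have the form $U\q G$, and Corollary~\ref{cor:local} applies.
\end{proof}

\subsection{Proofs of the main theorems}

A morphism $\bB G\to X$ into a separated stack determines, up to conjugation, a homomorphism from $G$ to an isotropy group of $X$. We call its kernel the kernel of the morphism.

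\begin{lemma}\label{lem:ker}
For compact $G$, smoothly homotopic morphisms $\bB G\to X$ have the same kernel.
\end{lemma}

\begin{proof}
Consider a homotopy $\bB G\times\R\to X$. On a small interval $J$ around any given time, it factors through a chart $V\q H$. The map $V\q H\to\bB H$ is injective on isotropy groups. After trivialising an $H$-bundle over $J$, the composite $\bB G\times J\to\bB H$ is given by a smooth family of homomorphisms $\rho_t\colon G\to H$.

Compose these with a faithful unitary representation of $H$. The multiplicities of the irreducible representations of $G$ are integrals of characters. They are continuous in $t$, and hence constant. So $\ker\rho_t$ is constant on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\sE=\bH$ and $\sO=\{\bB G\mid G\in\sF\}$, with one group from each isomorphism class. Then $\sO_h=\Glo_\sF$ and $\Pi_\sO=\Pi_\sF$. Part~(1) and the `if' direction of part~(2) follow from Theorem~\ref{D} and Proposition~\ref{prop:cell}.

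Conversely, suppose that the map in~(2) is an equivalence for all $F$. Then $X$ is $\sO$-cellular by Theorem~\ref{D}. Let $G$ be an isotropy group of $X$, with canonical morphism $\iota\colon\bB G\to X$. Consider the objects $Y\in\bH_h$ such that every morphism $\bB G\to Y$ factors in $\bH_h$ through an object of $\sO$. This class contains $\sO$. It is closed under colimits by Proposition~\ref{prop:atomic}, so it contains $X$.

Thus $\iota$ is smoothly homotopic to a composite $\bB G\to\bB H\to X$ with $H\in\sF$. By Lemma~\ref{lem:ker}, the homomorphism $G\to H$ is injective. Hence $G\in\sF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $\sE=\Sh(\sC)$, so that $\Cc F(X)=\Cc(X,F)$ for $X\in\sC$. Let $\sO$ consist of the stacks $\bB H$, respectively the orbits $G/H$. Then $\sO_h$ is the global indexing category~\cite[Sec.~2]{CCL}, respectively the orbit category of $G$, whose mapping spaces are the homotopy types of the manifolds $(G/H')^H$.

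Ad~(1): Open coverings in $\sC$ are numerable, so $\Cc F$ is a sheaf by Theorem~\ref{C}. By Lemma~\ref{lem:sing}, it is the reflection of $F$ onto $\R$-invariant presheaves. It is therefore also the reflection onto $\R$-invariant sheaves.

Ad~(2): This follows from Theorem~\ref{D} and Proposition~\ref{prop:cell}.

Ad~(3): By~(1), a morphism $f$ is an $\R$-local equivalence if and only if $\Cc f$ is an equivalence. By~(2), this holds if and only if $\Pi f$ is an equivalence. So the $\R$-invariant sheaves and $\PSh(\sO_h)$ are localisations of $\sE$ at the same class of morphisms.
\end{proof}

\subsection{Consequences and a counterexample}

Let $G$ be any Lie group, and let $\Orb_G$ be the orbit category on the $G/H$ with $H$ compact. For a proper $G$-manifold $M$, let $\Pi M\in\PSh(\Orb_G)$ be the presheaf $G/H\mapsto S_e(M^H)$.

\begin{corollary}\label{cor:equiv}
Let $F\in\bH_{/\bB G}$ be a smooth space with a $G$-action, and put $\Pi F(G/H)=\Cc(G/H,F)$. For every proper $G$-manifold $M$,
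\[
\Cc(M,F)\simeq\Map_{\PSh(\Orb_G)}(\Pi M,\Pi F)\,.
\]
In particular, let $\Gamma$ be any group object of $\bH$. Concordance classes of $G$-equivariant principal $\Gamma$-$\infty$-bundles on $M$ correspond bijectively to homotopy classes of maps from $\Pi M$ to the presheaf $G/H\mapsto S_e(\bB\Gamma^{\bB H})$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{D} and Proposition~\ref{prop:cell}(1) in $\bH_{/\bB G}$. For the second claim, take $F=\bB G\times\bB\Gamma$.
\end{proof}

This requires no discreteness, resolvability or truncatedness. It classifies bundles up to concordance. The results of~\cite{SS} also identify isomorphism classes under their hypotheses, and we do not address that question.

For a fixed target, the original form~\eqref{eq:oka} of the principle reduces to classifying stacks.

\begin{corollary}
Let $F\in\bH$. The map~\eqref{eq:oka} is an equivalence for all separated stacks $X$ with isotropy groups in $\sF$ if and only if it is an equivalence for $X=\bB G$, for all $G\in\sF$.
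\end{corollary}

\begin{proof}
The point is an orbit, so $S_e=\Cc(*,-)$ preserves colimits in $\bH_h$. Both sides of~\eqref{eq:oka} therefore turn colimits in $X\in\bH_h$ into limits. Apply Proposition~\ref{prop:cell}(2).
\end{proof}

Finally, we show that separatedness cannot be dropped, whichever orbits are used. Let $\Lambda=\R\sqcup_{\R\setminus\{0\}}\R$ be the line with two origins, which is a differentiable stack. For $\sO=\{*\}$, compare the counterexamples in~\cite{Clo}.

\begin{proposition}\label{prop:line}
There is no set $\sO$ of orbits in $\bH$ such that $\Cc(\Lambda,F)\to\Map(\Pi_\sO\Lambda,\Pi_\sO F)$ is an equivalence for all $F\in\bH$.
\end{proposition}

\begin{proof}
Let $S^1\subset\R^2$ be the unit circle, regarded as a manifold. The first coordinate lifts to a morphism $p\colon S^1\to\Lambda$ which sends the complements of the two poles to the two copies of $\R$. It is an $S_e$-equivalence on these two open sets and on their intersection, and hence it is an $S_e$-equivalence.

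Let $O$ be an orbit. We claim that $[O,\Lambda]\simeq\Lambda$. Given $u\colon O\times c\to\Lambda$, its composite with $\Lambda\to\R$ factors through $c$. So $u$ maps each $O\times\{x\}$ into a fibre, which consists of one or two points. As $[O,-]$ preserves coproducts by the proof of Proposition~\ref{prop:atomic}, $u$ is constant on $O\times\{x\}$. Morphisms into $\Lambda$ are determined by their values on points, and $O$ has a point. Thus $u$ factors uniquely through $c$. Similarly, $[O,S^1]\simeq S^1$.

It follows that $\Pi_\sO p$ is an equivalence for every $\sO$. If the map in the statement were an equivalence for $F=S^1$ and $F=\Lambda$, then $p$ would have a section $\Lambda\to S^1$ up to smooth homotopy. Since $S^1$ is Hausdorff, this section factors through $\R$. Then $S_e\Lambda$ would be contractible, whereas it is a circle.
\end{proof}

\begin{remark}
Theorem~\ref{D} turns the validity of the Oka principle for a given source into a question of cellularity, but it does not answer that question in every example. In particular, we do not know whether every paracompact Hausdorff Banach manifold is cellular with respect to the point, when the model space has no smooth partitions of unity.\qen
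\end{remark}

\end{document}
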